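\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Five-point conformal blocks with controlled errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an explicit formula for $d$-dimensional five-point conformal blocks with two exchanged operators of arbitrary spin, and turn it into an evaluation algorithm with a proven error bound. The algorithm converges exponentially at every generic Euclidean configuration. At the crossing-symmetric point, its order-$N$ error is at most $4^{-N}$ times a polynomial in $N$, for every block and every derivative. Reaching order $N$ takes $O(N^3)$ arithmetic operations, or $O(N)$ after a precomputation independent of $N$. The radial recursion in current use needs of order $N^5$ coefficients. We also prove that the radial series converges at the crossing-symmetric point, and that for the leading nontrivial block of the 3d Ising correlator $\langle\sigma\sigma\epsilon\sigma\sigma\rangle$ its rate is only $(0.911\ldots)^N$.
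\end{abstract}

\section{Introduction}

Five-point functions of scalars give the conformal bootstrap access to operator product expansion (OPE) coefficients with two spinning operators. Poland, Prilepina and Tadi\'c have used them to estimate such coefficients in the 3d critical Ising model \cite{PPT1,PPT2,PPT3}. These calculations need the five-point conformal blocks, and their derivatives, at a crossing-symmetric configuration.

For scalar exchange the blocks are known as multiple power series \cite{Ros,Par,FMS}. For spinning exchange, ref.~\cite{GPZ} gives a series with recursively determined coefficients, and the recursion relations of \cite{PP} reduce the problem to finite sums of scalar blocks. The leading lightcone term is known as a double integral \cite{BGV,ACGV}, and the differential equations obeyed by the blocks come from Gaudin models \cite{Gaudin}.

To our knowledge, the best available evaluation method is that of \cite{PPT2}, which is also the one used in \cite{PPT3}. It generates a radial series from Casimir recursion relations and then takes a Pad\'e approximant. The number of coefficients at order $n$ grows as $n^4$, so order $N$ requires of order $N^5$ of them. Convergence is observed numerically, without an error bound. For four-point blocks, by contrast, certified truncation bounds are now available \cite{Ree}.

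In this paper we give a method with lower cost at large order and a proven error. We first write the block for arbitrary spins in the explicit form (\ref{block}). Let $\G$ be the block with its leading powers removed, and let $S_M$ be the part of its Taylor series with total degree below $M$. At the crossing-symmetric point we prove
\begin{equation}\label{intro}
\Big|\G-\sum_{M=0}^N\pi_{N,M}S_M\Big|\leqslant C\,N^{2\nu}\,4^{-N}\,,\qquad
\sum_{M=0}^N\pi_{N,M}L^M=\frac{T_N\big(\frac{15L+2}{8}\big)}{T_N\big(\frac{17}{8}\big)}\,.
\end{equation}
Here $T_N$ is the Chebyshev polynomial, and $C,\nu$ are computable constants independent of $N$. The same weights work for all dimensions, spins, tensor structures and derivatives. The sum costs $O(N^3)$ operations directly, or $O(N)$ after a precomputation. Analogous statements hold whenever a sphere through $x_3$ separates $x_1,x_2$ from $x_4,x_5$.

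Two of our tools are classical. Integral formulas for the OPE of two scalars go back to \cite{FGG,DPPT}; see also \cite{CCKN,BJM}. Chebyshev acceleration of moment sequences is taken from \cite{GV,CVZ}. The new ingredient is a representation of every five-point block as a sum of moments on an explicit interval that does not depend on the quantum numbers.

Section~\ref{sec:blocks} derives the formula for the blocks. Section~\ref{sec:sum} proves the error bound and the operation counts. Section~\ref{sec:cross} specializes to the crossing-symmetric point and compares with the radial series, and section~\ref{sec:disc} concludes. Two derivations are placed in appendices.

\section{Five-point conformal blocks}\label{sec:blocks}

In this section we compute the block $G^{(n_{IJ})}_{(\Delta,l,\Delta',l')}$ of $\langle\phi_1\phi_2\phi_3\phi_4\phi_5\rangle$ in the $(12)(45)$ channel. We use the conventions of \cite{PPT2}, including the parity-even box basis \cite{CPPR}, but drop the primes on the cross-ratios.

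Throughout, $d\geqslant3$, $h=d/2$, and $\Delta_{12},\Delta_3,\Delta_{45}$ are real, with $\Delta_{ij}=\Delta_i-\Delta_j$. The exchanged operators lie strictly above the unitarity bound. Conserved currents are included as limits when the corresponding $\Delta_{12}$ or $\Delta_{45}$ vanishes.

Send $x_3\to\infty$, set $x_{24}^2=1$, and write $x=x_{12}$, $y=x_{45}$. The cross-ratios become
\begin{equation}
u_1=x^2,\qquad u_2=y^2,\qquad v_1=x_{14}^2,\qquad v_2=x_{25}^2,\qquad w=x_{15}^2\,,
\end{equation}
and the leg factor becomes $|x|^{-\Delta_1-\Delta_2}|y|^{-\Delta_4-\Delta_5}$. Define $\G$ by
\begin{equation}
G^{(n_{IJ})}_{(\Delta,l,\Delta',l')}=u_1^{(\Delta-l)/2}u_2^{(\Delta'-l')/2}\,\G(\mathbf z)\,,\qquad \mathbf z=(u_1,u_2,1-v_1,1-v_2,1-w)\,.
\end{equation}

\subsection{The operator product expansion}

We denote beta averages by
\begin{equation}\label{beta}
\av f_{a,b}=\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\int_0^1dt\,t^{a-1}(1-t)^{b-1}f(t)\,,\qquad
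\av{t^m(1-t)^n}_{a,b}=\frac{(a)_m(b)_n}{(a+b)_{m+n}}\,.
\end{equation}
Integration by parts gives
\begin{equation}\label{raise}
\av f_{a,b}=\av{f-\frac{1-t}{a+b}f'}_{a+1,b}=\av{f+\frac{t}{a+b}f'}_{a,b+1}\,.
\end{equation}
These identities continue the average to all complex $a,b$ with $a+b\neq0,-1,\ldots$. They also show that it is bounded in terms of finitely many derivatives of $f$ on $[0,1]$, locally uniformly in $a,b$.

For the $(12)$ OPE define
\begin{equation}\label{chi}
\begin{gathered}
A=\tfrac12(\Delta+l+\Delta_{12}),\qquad B=\tfrac12(\Delta+l-\Delta_{12}),\qquad c=\Delta+1-h,\\
\chi_j(t)=\sum_{i=0}^j(-1)^i\binom ji\frac{\big(\frac{\delta-\Delta_{12}}2\big)_i}{(\delta)_i}\,t^{j-i}\,,\qquad \delta=\Delta-l-d+2\,.
\end{gathered}
\end{equation}
For a conserved current the ratio of Pochhammer symbols tends to $1/2$ when $i\geqslant1$. Primed quantities are obtained by $(\Delta,l,\Delta_{12})\to(\Delta',l',-\Delta_{45})$.

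Let $\mathcal O(x_0,\xi)=\xi^{\mu_1}\cdots\xi^{\mu_l}\mathcal O_{\mu_1\ldots\mu_l}(x_0)$. Up to its OPE coefficient, the family of $\mathcal O$ contributes to $\phi_1(x_1)\phi_2(x_2)$ the term
\begin{equation}\label{ope}
|x|^{\Delta-l-\Delta_1-\Delta_2}\sum_{j=0}^l\frac{(x^2)^j}{2^jj!\,(c)_j}
\av{\chi_j(t)\,{}_0F_1\big(c+j;-\tfrac14t(1-t)x^2\nabla_0^2\big)(\partial_\xi\cdot\partial_0)^j\mathcal O(x_0,\xi)}_{A,B},
\end{equation}
where $\xi=x$ and $x_0=x_2+tx$ are substituted after differentiating. This is a rearrangement of the classical OPE, and we derive it in appendix~\ref{app:ope}.

\subsection{The block for arbitrary spins}

Apply (\ref{ope}) to $\phi_1\times\phi_2$ and to $\phi_5\times\phi_4$, with averaging variables $t$ and $s$. The exchanged operators are then separated by $X=x_{24}+tx+sy$. We have
\begin{equation}\label{kin}
\begin{gathered}
X^2=W-Y-Y',\qquad Y=t(1-t)u_1,\qquad Y'=s(1-s)u_2,\\
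1-W=t(1-s)(1-v_1)+(1-t)s(1-v_2)+ts(1-w),\\
2x\cdot y=1+w-v_1-v_2,\qquad 2x\cdot X=\partial_tX^2,\qquad 2y\cdot X=\partial_sX^2.
\end{gathered}
\end{equation}

For the moment, treat $x,y,X$ as independent vectors. On polynomials of degree $J$ in $X$, the projector onto harmonic polynomials is
\begin{equation}
\Pi_X=\sum_{0\leqslant i\leqslant J/2}\frac{(X^2)^i\,\nabla_X^{2i}}{4^i\,i!\,(2-h-J)_i}\,.
\end{equation}
With $p_0=\frac12(\Delta+\Delta'+l+l'-\Delta_3)$, the box-basis structure of $\langle\mathcal O\phi_3\mathcal O'\rangle$ is
\begin{equation}\label{T}
\mathcal T=(X^2)^{-p_0}\,\Pi_x\Pi_y\Big[(x\cdot X)^{l-n_{IJ}}(y\cdot X)^{l'-n_{IJ}}\big(X^2\,x\cdot y-2\,x\cdot X\;y\cdot X\big)^{n_{IJ}}\Big].
\end{equation}

To check the normalization, use the radial coordinates of \cite{PPT2}. At leading order $|x|=4r_1$, $|y|=4r_2$, $x\cdot X=-|x|\eta_1$, $y\cdot X=-|y|\eta_2$ and $x\cdot y=|x||y|(\eta_1\eta_2+2\hat w)$. The coefficient of $r_1^\Delta r_2^{\Delta'}\hat w^k\eta_1^{l-k}\eta_2^{l'-k}$ in the block is therefore $(-1)^{l+l'+k+n_{IJ}}2^{k+2(\Delta+\Delta')}\binom{n_{IJ}}k$, which is eq.~(2.7) of that paper.

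By rotation invariance and homogeneity,
\begin{equation}
f_{jj'}=(X^2)^{p_0}\,\frac{(\partial_x\cdot\partial_X)^j(\partial_y\cdot\partial_X)^{j'}\,\mathcal T}{2^{j+j'}j!\,j'!\,(c)_j(c')_{j'}}
\end{equation}
is a polynomial in $X$ of degree $l+l'-j-j'$. Its decomposition into harmonic polynomials is
\begin{equation}\label{H}
f_{jj'}=\sum_k(X^2)^kH_{jj'k}\,,\qquad H_{jj'k}=\frac{\Pi_X\nabla_X^{2k}f_{jj'}}{4^kk!\,(h+J)_k}\,,\qquad J=l+l'-j-j'-2k\geqslant0\,.
\end{equation}
Through (\ref{kin}), each $H_{jj'k}$ becomes a polynomial in $t,s$ and $\mathbf z$. Finally, define the kernel
\begin{equation}\label{K}
\begin{split}
K^{p,q}_{c,c'}(Y,Y',W)&=\sum_{m,n,e\geqslant0}\frac{(p)_{m+n+e}\;g_{mn}}{(c)_m(c')_n\,e!}\,Y^mY'^n(1-W)^e\,,\\
g_{mn}&=\sum_{i=0}^{\min(m,n)}\frac{(q)_i\,(c-q)_{m-i}\,(c'-q)_{n-i}}{i!\,(m-i)!\,(n-i)!}\,.
\end{split}
\end{equation}
\emph{The block is}
\begin{equation}\label{block}
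\boxed{\;\G=\sum_{j=0}^l\sum_{j'=0}^{l'}\sum_k u_1^ju_2^{j'}\av{\chi_j(t)\,\chi'_{j'}(s)\,H_{jj'k}\,K^{p,q}_{c+j,\,c'+j'}(Y,Y',W)}\;}
\end{equation}
\emph{with $p=p_0-k$ and $q=p+1-h-J$.} Here and below, unlabelled brackets average $t$ with parameters $(A,B)$ and $s$ with parameters $(A',B')$.

To derive (\ref{block}), it remains to apply the two ${}_0F_1$ operators to a term $H(X^2)^{-p}$, with $H$ harmonic of degree $J$. We write $c,c'$ for $c+j,c'+j'$ in this computation. Since $\nabla^2[H(X^2)^{-p}]=4pq\,H(X^2)^{-p-1}$, the result is $H$ times
\begin{equation}
\sum_{a,b\geqslant0}\frac{(p)_{a+b}(q)_{a+b}}{a!\,b!\,(c)_a(c')_b}\,\frac{(-Y)^a(-Y')^b}{(W-Y-Y')^{p+a+b}}
=\sum_{m,n\geqslant0}(p)_{m+n}\,\gamma_{mn}\frac{Y^mY'^n}{W^{p+m+n}}\,,
\end{equation}
where
\begin{equation}
\gamma_{mn}=\sum_{a\leqslant m,\;b\leqslant n}\frac{(-1)^{a+b}(q)_{a+b}}{a!\,b!\,(m-a)!\,(n-b)!\,(c)_a(c')_b}\,.
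\end{equation}
The binomial theorem gives
\begin{equation}\label{gen}
\begin{split}
\sum_{m,n}(c)_m(c')_n\gamma_{mn}\,\alpha^m\beta^n
&=(1-\alpha)^{-c}(1-\beta)^{-c'}\Big(1+\frac\alpha{1-\alpha}+\frac\beta{1-\beta}\Big)^{-q}\\
&=(1-\alpha)^{q-c}(1-\beta)^{q-c'}(1-\alpha\beta)^{-q}=\sum_{m,n}g_{mn}\,\alpha^m\beta^n\,.
\end{split}
\end{equation}
Expanding the powers of $W$ about $W=1$ now yields (\ref{K}). This proves (\ref{block}) order by order in the OPE. Convergence is established in the next section.

For $l=l'=0$, eq.~(\ref{block}) is a form of the known scalar series \cite{Ros,FMS}. At $u_1=u_2=0$ it is a lightcone integral of the type used in \cite{BGV,ACGV}.

As a check with spin, take $l=l'=n_{IJ}=1$, $\Delta=\Delta'$ and $\Delta_{12}=\Delta_{45}=\Delta_3=0$. The result must be a four-point block, so at $v_1=v_2=1$ it can depend only on $u_1u_2$ and $w$. Indeed, the coefficient of $u_1(w-1)$ in (\ref{block}) is
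\begin{equation}
\frac1{4(\Delta+2)}\Big(-1+\frac{\Delta+1}{2c}+\frac{\Delta+1-d}{2c}\Big)=0\,,
\end{equation}
where the first two terms come from $H_{000}$ and the last from $H_{100}$.

\section{Chebyshev summation of the blocks}\label{sec:sum}

In this section we sum the Taylor series of $\G$, including at points where it diverges. Let $\G_M$ be its homogeneous part of degree $M$ in $\mathbf z$, and let $S_M=\sum_{M'<M}\G_{M'}$. For $u_1,u_2>0$ define
\begin{equation}
b_-=\min_{0\leqslant t,s\leqslant1}(W-Y-Y')\,,\qquad b_+=\max_{0\leqslant t,s\leqslant1}(W+Y+Y')\,.
\end{equation}
We work in the region $\mathcal U$ where $b_->0$. It is convex, because $W-Y-Y'$ is affine in $\mathbf z$.

For a Euclidean configuration, $b_-$ is the squared distance between the segments $[x_1,x_2]$ and $[x_4,x_5]$. Thus $b_->0$ exactly when a sphere through $x_3$ strictly separates the two pairs. In particular, this holds whenever the five points do not lie on a common two-sphere or plane.

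At a point of $\mathcal U$, set
\begin{equation}\label{weights}
\pi_N(L)=\sum_{M=0}^N\pi_{N,M}L^M=\frac{T_N\Big(\frac{b_++b_--2+2L}{b_+-b_-}\Big)}{T_N\Big(\frac{b_++b_-}{b_+-b_-}\Big)}\,,\qquad
\varrho=\frac{\sqrt{b_+}-\sqrt{b_-}}{\sqrt{b_+}+\sqrt{b_-}}<1\,.
\end{equation}
Our main result is the following. \emph{For every block, every point of $\mathcal U$ and every partial derivative $\partial$ in the cross-ratios, of any order, there are computable constants $C,\nu$ such that}
\begin{equation}\label{main}
\boxed{\;\Big|\partial\G-\sum_{M=0}^N\pi_{N,M}\,\partial S_M\Big|\leqslant C\,N^{2\nu}\varrho^N\qquad\text{for all }N\geqslant1.\;}
\end{equation}

\subsection{Proof of the error bound}

\paragraph{An integral for the kernel.} Let $\mathbb E$ average three variables $\alpha,\beta,\omega\in[0,1]$ with beta parameters $(c-q,q)$, $(c'-q,q)$ and $(\frac12,q-\frac12)$. Put
\begin{equation}
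L_\pm=1-W+\alpha Y+\beta Y'\pm2\sqrt{\omega(1-\alpha)(1-\beta)YY'}\,.
\end{equation}
We claim that
\begin{equation}\label{euler}
K^{p,q}_{c,c'}=\mathbb E\,\frac12\sum_\pm(1-L_\pm)^{-p}\,.
\end{equation}
To see this, expand $L_\pm^M$ by the multinomial theorem. Odd powers of the root cancel. Using (\ref{beta}) and $4^i(\frac12)_i/(2i)!=1/i!$, we find
\begin{equation}
\mathbb E\,\frac12\sum_\pm\frac{L_\pm^M}{M!}
=\sum_{a+b+2i+e=M}\frac{(c-q)_a(c'-q)_b(q)_i}{a!\,b!\,i!\,e!\,(c)_{a+i}(c')_{b+i}}\,Y^{a+i}Y'^{b+i}(1-W)^e\,.
\end{equation}
Multiplying by $(p)_M$ and summing over $M$ gives (\ref{K}).

The $\omega$ average is undefined if $q\in\{0,-1,\ldots\}$. In that case we let $\mathbb E$ include the mean over a circle of radius $1/2$ about $q$, at fixed $p,c,c'$. Since $g_{mn}$ is a polynomial in $q$, eq.~(\ref{euler}) still holds.

The square root causes no loss of smoothness. For $V\geqslant0$,
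\begin{equation}
\partial_V\sum_\pm f(U\pm\sqrt V)=\frac12\int_0^1d\theta\,\sum_\pm f''(U\pm\theta\sqrt V)\,,
\end{equation}
and iterating gives
\begin{equation}\label{even}
\Big|\partial_U^a\partial_V^b\,\frac12\sum_\pm f(U\pm\sqrt V)\Big|\leqslant\max_{|L-U|\leqslant\sqrt V}|f^{(a+2b)}(L)|\,.
\end{equation}

\paragraph{The interval.} Twice the square root in $L_\pm$ is at most $(1-\alpha)Y+(1-\beta)Y'$. Hence $|L_\pm-1+W|\leqslant Y+Y'$, and
\begin{equation}
L_\pm\in I\equiv[1-b_+,\,1-b_-]\,.
\end{equation}
This interval contains $0$, as one sees from $t=s=0$, and it lies to the left of $1$. So (\ref{block}) with the kernel (\ref{euler}) is analytic near $\mathbf z=0$ and throughout $\mathcal U$. It is therefore the analytic continuation of the OPE series to $\mathcal U$.

\paragraph{Moments.} Introduce one more variable $\tau$, with beta parameters $(p,1-p)$, and include it in $\mathbb E$. Its moments are $(p)_M/M!$, so the average of $(1-\tau L)^{-1}$ is $(1-L)^{-p}$ for $L<1$.

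Split the prefactor $u_1^ju_2^{j'}\chi_j\chi'_{j'}H_{jj'k}$ into parts $\varphi^{(i)}_{jj'k}$ homogeneous of degree $i$ in $\mathbf z$. For $f$ smooth near $I$, let
\begin{equation}
(\mathsf Df)(L)=\frac{f(L)-f(0)}L=\int_0^1d\theta\,f'(\theta L)\,,
\end{equation}
and define the linear functional
\begin{equation}\label{mu}
\mu[f]=\sum_{j,j',k,i}\av{\varphi^{(i)}_{jj'k}\;\mathbb E\,\frac12\sum_\pm(\mathsf D^if)(\tau L_\pm)}\,.
\end{equation}
In each term, $\mathbb E$ carries the parameters of the corresponding kernel in (\ref{block}). The operator $\mathsf D$ lowers powers of $L$ by one, annihilates constants, and fixes $1/(1-L)$. Moreover $L_\pm$ is homogeneous of degree one in $\mathbf z$. It follows that
\begin{equation}\label{moments}
\mu[L^M]=\G_M\,,\qquad \mu\Big[\frac1{1-L}\Big]=\G\,.
\end{equation}

Now $\tau L_\pm=U\pm\sqrt V$ lies in $I$, and $U,V$ are polynomials in $\mathbf z$ and the six averaging variables. Finitely many applications of (\ref{raise}) turn all the averages into absolutely convergent integrals. By (\ref{even}), the resulting derivatives, together with $\partial$, are bounded by derivatives of $f$ on $I$. These steps compute constants $C_0,\nu$, independent of $f$, such that
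\begin{equation}\label{order}
|\partial\mu[f]|\leqslant C_0\max_{0\leqslant i\leqslant\nu}\|f^{(i)}\|\,,\qquad \|f\|\equiv\max_I|f|\,.
\end{equation}

\paragraph{The error.} By (\ref{moments}), $\G-S_M=\mu[L^M/(1-L)]$. Since $\sum_M\pi_{N,M}=\pi_N(1)=1$,
\begin{equation}\label{error}
\partial\G-\sum_{M=0}^N\pi_{N,M}\,\partial S_M=\partial\mu\Big[\frac{\pi_N(L)}{1-L}\Big]\,,
\end{equation}
where the weights are held fixed under $\partial$. On $I$ we have $1-L\geqslant b_-$, and
\begin{equation}
\|\pi_N\|=\frac2{\varrho^{-N}+\varrho^N}\leqslant2\varrho^N\,,\qquad
\|\pi_N^{(i)}\|\leqslant\Big(\frac{2N^2}{b_+-b_-}\Big)^i\|\pi_N\|\,.
\end{equation}
The second estimate is Markov's inequality for polynomials. Inserting these bounds in (\ref{order}) proves (\ref{main}).

\subsection{Cost of the algorithm}

We count arithmetic operations at fixed quantum numbers, cross-ratios and derivative order. The Chebyshev differential equation gives a three-term recursion in $M$ for the weights, so they cost $O(N)$ operations. It remains to compute $\partial\G_M$ for $M<N$.

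\paragraph{Direct evaluation in $O(N^3)$ operations.} Consider the averages
\begin{equation}
I^{ii'}_{mne}=\av{t^is^{i'}[t(1-t)]^m[s(1-s)]^n(1-W)^e}\,,\qquad i,i'\in\{0,1\}\,.
\end{equation}
Higher powers of $t$ and $s$ reduce to these through $t^2=t-t(1-t)$. At $e=0$ the averages are given by (\ref{beta}). Since $1-W$ has degree one in each of $t$ and $s$, an entry at level $e+1$ is a combination of boundedly many entries at level $e$, with $m,n$ raised by at most one. The table with $m,n,e=O(N)$ thus costs $O(N^3)$ operations, as does the table of the $g_{mn}$.

Only $O(N^3)$ terms of (\ref{K}) contribute below degree $N$. Each of them, after multiplication by the prefactor in (\ref{block}) and application of $\partial$, involves boundedly many table entries. The total cost is therefore $O(N^3)$.

\paragraph{Evaluation in $O(N)$ operations.} A power series is called D-finite if its derivatives span a finite-dimensional space over the rational functions. We use three standard facts, all of which are constructive \cite{Lip,WZ,AP}.
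\begin{enumerate}
\item A multiple power series is D-finite if its coefficient is a ratio of products of Pochhammer symbols whose lengths are non-negative integer combinations of the summation indices.
\item D-finiteness is preserved by sums, products, derivatives, and substitution of polynomials without constant term.
\item The coefficients of a D-finite series in one variable obey a nontrivial linear recurrence with polynomial coefficients.
\end{enumerate}
In (\ref{K}), write $m=a+i$ and $n=b+i$, and expand $(1-W)^e$ in the three terms shown in (\ref{kin}). The averages over $t,s$ are then given by (\ref{beta}). This expresses $\G$ as a finite sum of polynomials times six-fold series of the kind in fact 1, with arguments $u_1,u_2,u_1u_2,1-v_1,1-v_2,1-w$.

By fact 2, $\sum_M\lambda^M\partial\G_M$ is D-finite in $\lambda$. By fact 3, the sequence $\partial\G_M$ obeys a recurrence of fixed order. Its leading coefficient vanishes for only finitely many $M$, and the terms up to that point are computed directly. After this precomputation, which does not depend on $N$, each further term costs $O(1)$ operations.

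Combined with (\ref{main}), an error $10^{-D}$ is reached in $O(D^3)$ operations directly, or in $O(D)$ operations after the precomputation.

\section{Blocks at the crossing-symmetric point}\label{sec:cross}

In this section we specialize to the configuration used in \cite{PPT1,PPT2,PPT3},
\begin{equation}\label{point}
u_1=u_2=v_1=v_2=1\,,\qquad w=\tfrac32\,.
\end{equation}
Here $W=1+ts/2$. The function $W-Y-Y'$ is convex and $W+Y+Y'$ is concave. Both are symmetric in $t,s$, so we may extremize on the diagonal:
\begin{equation}
b_-=\min_t\big(1-2t+\tfrac52t^2\big)=\tfrac35\,,\qquad b_+=\max_t\big(1+2t-\tfrac32t^2\big)=\tfrac53\,,\qquad \varrho=\tfrac14\,.
\end{equation}
This proves (\ref{intro}). The weights are rational numbers, and the $\partial S_M$ are rational functions of $d$ and the scaling dimensions. For rational input the whole evaluation can be done in exact arithmetic. For scalar exchange, for example, $p=p_0$, $q=p+1-h$ and
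\begin{equation}\label{scalar}
\G_M=(p)_M\sum_{m+n+e=M}\frac{g_{mn}\,(-\frac12)^e}{(c)_m(c')_n\,e!}\,
\frac{(A)_{m+e}(B)_m}{(\Delta)_{2m+e}}\,\frac{(A')_{n+e}(B')_n}{(\Delta')_{2n+e}}\,.
\end{equation}

The method can be tested by hand. Take $d=4$, $\Delta=\Delta'=2$ and $\Delta_{12}=\Delta_{45}=\Delta_3=0$. The block reduces to the four-point block $\frac{z\bar z}{z-\bar z}\log\frac{1-\bar z}{1-z}$ \cite{DO}, at $z\bar z=1$ and $z+\bar z=\frac12$. Its value is
\begin{equation}
\tfrac2{\sqrt{15}}\arccos\big(-\tfrac14\big)\approx0.94164\,.
\end{equation}
Eq.~(\ref{scalar}) gives $(S_1,S_2,S_3,S_4)=(1,\frac34,1,\frac{85}{96})$, and the $N=4$ approximant is
\begin{equation}
\frac{-3360\,S_1-9000\,S_2+27000\,S_3+50625\,S_4}{65537}\approx0.94167\,.
\end{equation}

\subsection{An explicit bound in the 3d critical Ising model}

We illustrate the computation of $C,\nu$ with the $(\epsilon,\epsilon)$ block of $\langle\sigma\sigma\epsilon\sigma\sigma\rangle$. Here $d=3$ and $\Delta=\Delta'=\Delta_3=\Delta_\epsilon\approx1.4126$. We only use $1.4\leqslant\Delta_\epsilon<2$.

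Then $p=c-q=\Delta_\epsilon/2\in(0,1)$ and $q=(\Delta_\epsilon-1)/2\geqslant\frac15$. All averages in (\ref{mu}) except the one over $\omega$ are probability measures. That one becomes a probability measure after a single use of (\ref{raise}), which inserts $1+q^{-1}\omega\partial_\omega$. Since $\omega\partial_\omega=V\partial_V$ and $\sqrt V\leqslant\frac12$,
\begin{equation}
|\mu[f]|\leqslant\|f\|+\frac{\|f'\|}{4q}\leqslant\|f\|+\tfrac54\|f'\|\,.
\end{equation}
For $f=\pi_N/(1-L)$ we have $\|f\|\leqslant\frac53\|\pi_N\|$ and $\|f'\|\leqslant(\frac{25}8N^2+\frac{25}9)\|\pi_N\|$. Therefore
\begin{equation}
\Big|\G-\sum_{M=0}^N\pi_{N,M}S_M\Big|\leqslant(8N^2+11)\,4^{-N}\,.
\end{equation}
The right-hand side is below $3\times10^{-9}$ at $N=20$ and below $1.1\times10^{-20}$ at $N=40$.

\subsection{Comparison with the radial series}\label{sec:radial}

The method of \cite{PPT2} reaches (\ref{point}) by expanding in $R$ at $r=1$ and $\eta_1=\eta_2=\hat w=0$, and then setting $R=2-\sqrt3$. Along this curve
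\begin{equation}\label{curve}
u_1=u_2=u=\frac{16R^2}{(1+R^2)^2}\,,\qquad v_1=v_2=1\,,\qquad w=1+\frac{u^2}2\,.
\end{equation}
Define $R_*\approx0.29399$ by $R_*^2+R_*^{-2}=6+4\sqrt2$. We show that \emph{the radial series of every block converges for $|R|<R_*$.} This includes $R=2-\sqrt3\approx0.26795$.

On the curve, $1-L_\pm=1-\ell u+tsu^2/2$, where $\ell$ is real and
\begin{equation}\label{ell}
|\ell|\leqslant t(1-t)+s(1-s)\leqslant\min\big(\tfrac12,\,1-ts\big)\,.
\end{equation}
The bound by $1-ts$ is equivalent to $(1-t)(1-s)+(t-s)^2\geqslant0$. Put $\zeta=1/u$. Then $16\zeta=(R+1/R)^2$ and $16\zeta-4=(R-1/R)^2$, so
\begin{equation}\label{ellipse}
|R|^2+|R|^{-2}=8\big(|\zeta|+|\zeta-\tfrac14|\big)\,.
\end{equation}
A zero of $1-L_\pm$ satisfies $\zeta^2-\ell\zeta+ts/2=0$. Real roots have a non-negative product and sum to $\ell$, so $|\zeta|\leqslant\frac12$. Non-real roots have
\begin{equation}
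|\zeta|^2=\frac{ts}2\leqslant\frac12\,,\qquad \Big|\zeta-\frac14\Big|^2=\frac{ts}2-\frac\ell4+\frac1{16}\leqslant\frac9{16}\,.
\end{equation}
In both cases (\ref{ellipse}) is at most $6+4\sqrt2$, so there is no zero in $|R|<R_*$. By (\ref{block}) and (\ref{euler}), $\G$ is holomorphic in this disc, which proves the claim.

This radius cannot be improved. In appendix~\ref{app:sing} we prove that \emph{the radius of convergence equals $R_*$ when}
\begin{equation}\label{range}
l=l'=0\,,\qquad\Delta_{12}=\Delta_{45}=0\,,\qquad\Delta=\Delta'>d-2\,,\qquad0<\Delta_3<2\,.
\end{equation}
The Ising $(\epsilon,\epsilon)$ block lies in this range. The error $E_N$ of its radial series, truncated at order $N$, therefore satisfies
\begin{equation}
\limsup_{N\to\infty}|E_N|^{1/N}=\frac{2-\sqrt3}{R_*}=0.911\ldots\,.
\end{equation}
This is about $25$ orders per decimal digit, compared with $1.66$ in (\ref{intro}). The obstruction is the complex point of (\ref{curve}) where $x_{15}^2=0$. The Pad\'e approximants of \cite{PPT2} are observed to converge faster than the truncated series. We make no claim about their rate, but they are built from the same set of order $N^5$ coefficients.

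\section{Discussion}\label{sec:disc}

We have obtained an explicit formula for five-point blocks with arbitrary exchanged spins, and a summation method with a proven exponential error bound for the blocks and all their derivatives. Relative to \cite{PPT2}, the cost of reaching order $N$ drops from $N^5$ to $N^3$, or to $N$ after a precomputation.

These comparisons are asymptotic in the precision and count arithmetic operations. The constants depend on the quantum numbers and the derivative order, and we have not implemented or timed the algorithm. The cubic algorithm is fully explicit. For the linear one we have shown that a recurrence can be computed, but we have not written it down, and its order may be large. A compact form, like the one known for diagonal four-point blocks \cite{HOR}, would be useful.

We give no new estimates of Ising OPE coefficients. For current values see \cite{PPT3} and, for $\lambda^0_{T\epsilon T}$, the four-point study \cite{Chang}. Our bounds control the error made in evaluating each block. Controlling the error made in truncating the spectrum remains an open problem.

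\appendix

\section{Derivation of the OPE formula}\label{app:ope}

For generic $\Delta$, conformal covariance fixes the contribution of a family to the OPE up to normalization. The descendant coefficients are rational in $\Delta,\Delta_{12}$, and so are those of (\ref{ope}). It therefore suffices to prove that (\ref{ope}) is covariant for generic parameters in an open set.

We test it on plane waves $\mathcal O=(\varepsilon\cdot\xi)^le^{iP\cdot x_0}$ with $\varepsilon^2=0$. Covariance is then a system of linear differential equations in $x_1,x_2,P,\varepsilon$ with polynomial coefficients.

Following \cite{DPPT,CCKN}, we start from the three-point function with the shadow of $\mathcal O$. Put $a=h-B$, $b=h-A$ and $\psi=(x_{10}^2)^{-a}(x_{20}^2)^{-b}$. That three-point function is $|x|^{a+b-\Delta_1-\Delta_2}$ times
\begin{equation}\label{shadow}
\Big(\frac{\varepsilon\cdot x_{10}}{x_{10}^2}-\frac{\varepsilon\cdot x_{20}}{x_{20}^2}\Big)^l\psi
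=\frac{\mathcal R(\varepsilon\cdot\partial_1,\varepsilon\cdot\partial_2)\,\psi}{(-2)^{l}}\,,\qquad
\mathcal R(\alpha,\beta)=\sum_{r=0}^l\binom lr\frac{\alpha^r(-\beta)^{l-r}}{(a)_r(b)_{l-r}}\,.
\end{equation}
Its Ward identities hold as identities of tempered distributions in $x_0$ when $a,b$ are sufficiently negative. By analytic continuation they hold for generic $0<a,b<h$. Its Fourier transform therefore solves the covariance equations for $P\neq0$.

Let $\kappa=h-a-b=c+l-1$. Schwinger parameters give
\begin{equation}
\int d^dx_0\,e^{iP\cdot x_0}\psi\;\propto\int_0^1dt\,t^{a-1}(1-t)^{b-1}e^{iP\cdot(x_2+tx)}\int_0^\infty\frac{d\lambda}{\lambda^{\kappa+1}}\,e^{-\lambda Y-P^2/4\lambda}\,,
\end{equation}
with $Y=t(1-t)x^2$. The $\lambda$ integral equals
\begin{equation}
\Gamma(-\kappa)\,Y^\kappa\,{}_0F_1\big(1+\kappa;\tfrac14YP^2\big)+\Gamma(\kappa)\,\big(\tfrac14P^2\big)^{-\kappa}\,{}_0F_1\big(1-\kappa;\tfrac14YP^2\big)\,.
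\end{equation}
For generic $\kappa$ the two terms have different monodromy around $P^2=0$, so each gives a solution separately. We keep the first, which is a power series in $P$. Its contribution to the transform of $\psi$ is proportional to
\begin{equation}
\av{e^{iP\cdot(x_2+tx)}F_\kappa}_{A,B}\,,\qquad F_\kappa=\frac{(x^2)^\kappa}{\Gamma(\kappa+1)}\,{}_0F_1\big(\kappa+1;\tfrac14YP^2\big)\,,\qquad\frac{\partial F_\kappa}{\partial x^2}=F_{\kappa-1}\,.
\end{equation}

It remains to apply $\mathcal R$. Put $E=i\varepsilon\cdot P$ and $\mathsf d=2(\varepsilon\cdot x)\,\partial/\partial x^2$. Because $\varepsilon$ is null, $\varepsilon\cdot\partial_1$ acts under the average as $tE+\mathsf d$, and $\varepsilon\cdot\partial_2$ acts as $(1-t)E-\mathsf d$. Pfaff's transformation gives
\begin{equation}
\mathcal R(t,1-t)=\frac{(-1)^l}{(b)_l}\,{}_2F_1(-l,l+a+b-1;a;t)\;\propto\;\chi_l(t)\,.
\end{equation}
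The last step reverses the terminating series and uses $1-a-l=\frac12(\delta-\Delta_{12})$ and $2-2l-a-b=\delta$. From (\ref{chi}), $\chi_l(t+\theta)=\sum_j\binom lj\chi_j(t)\theta^{l-j}$. Hence $\mathcal R$ maps $F_\kappa$ to a multiple of
\begin{equation}
\sum_{j=0}^l\binom lj\chi_j(t)\,E^j\,(2\varepsilon\cdot x)^{l-j}F_{c+j-1}\,.
\end{equation}
Restore the factor $|x|^{a+b-\Delta_1-\Delta_2}$, note that $a+b+2(c-1)=\Delta-l$, and multiply by $2^{-l}\Gamma(c)$. The result is (\ref{ope}) evaluated on the plane wave.

\section{Singularity of the radial series}\label{app:sing}

Assume (\ref{range}). Then $A=B=A'=B'=\Delta/2$, $p=\Delta-\Delta_3/2>0$ and $c-q=\Delta_3/2$. Let $u$ run along the imaginary axis from $0$ to $i\sqrt2$, so that $w$ decreases to $0$. By (\ref{ellipse}), $R$ stays inside the disc $|R|<R_*$ and ends on its boundary, at a point where $du/dR\neq0$. It is enough to show that $d\G/du$ is unbounded along this path.

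Write $k_p(Y,Y')=K^{p,q}_{c,c}(Y,Y',1)$. By (\ref{euler}), $K^{p,q}_{c,c}=W^{-p}k_p(Y/W,Y'/W)$ and $\partial_WK^{p,q}_{c,c}=-pK^{p+1,q}_{c,c}$. On the path
\begin{equation}\label{Wbound}
W=1-ts+tsw\geqslant\max(w,\,1-t,\,1-s)\,.
\end{equation}
Thus $Y/W$ and $Y'/W$ stay in a bounded segment of the positive imaginary axis. There, the quantity $1-L_\pm$ in the integral for $k_p$ has real part $1$. So $k_p$, $k_{p+1}$ and their derivatives are bounded, and
\begin{equation}
\frac{d\G}{du}=-p\,u\av{ts\,W^{-p-1}k_{p+1}(Y/W,Y'/W)}+O\big(\av{W^{-p}}\big)\,.
\end{equation}
The last term stays bounded as $w\to0$, because $p<\Delta$.

In the first term, the region where $t<\frac12$ or $s<\frac12$ also gives a bounded contribution. In the remaining region substitute $1-t=wt'$ and $1-s=ws'$. Then $W/w\to Z\equiv1+t'+s'$, and $W/w\geqslant Z/3$ by (\ref{Wbound}). Since $p+1>\Delta$, dominated convergence shows that $w^{p+1-\Delta}\,d\G/du$ tends to a nonzero multiple of $\mathcal C(i\sqrt2)$, where
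\begin{equation}
\mathcal C(u)=\int_0^\infty\!\!\int_0^\infty dt'ds'\,\frac{(t's')^{\Delta/2-1}}{Z^{p+1}}\;k_{p+1}\Big(\frac{ut'}Z,\frac{us'}Z\Big)\,.
\end{equation}

For small $u$ we integrate the series (\ref{K}) term by term and use (\ref{gen}). Up to a positive constant,
\begin{equation}
\mathcal C(u)\propto\sum_{m,n}\frac{(\frac\Delta2)_m(\frac\Delta2)_n}{(c)_m(c)_n}\,g_{mn}u^{m+n}
=\av{(1-u\alpha)^{-\Delta_3/2}(1-u\beta)^{-\Delta_3/2}(1-u^2\alpha\beta)^{-q}}_{\frac\Delta2,\,c-\frac\Delta2},
\end{equation}
where $\alpha$ and $\beta$ are averaged independently. Both sides are analytic along the imaginary axis, so the integral formula extends to $u=i\sqrt2$.

The averages are probability measures, because $\Delta>d-2$ implies $c>\Delta/2$. At $u=i\sqrt2$ the integrand has phase
\begin{equation}
\tfrac12\Delta_3\big(\arctan(\sqrt2\,\alpha)+\arctan(\sqrt2\,\beta)\big)\in(0,\pi)
\end{equation}
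almost everywhere. Hence $\operatorname{Im}\mathcal C(i\sqrt2)>0$, and $d\G/du$ diverges as $w^{\Delta_3/2-1}$. Together with section~\ref{sec:radial}, this shows that the radius of convergence is $R_*$.

\end{document}
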